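\documentclass[doublecol]{epl2}

\usepackage{amsmath}

\title{Travelling and Breathing Three-Dimensional Autonomous Pacemakers at a No-Flux Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Travelling and Breathing Pacemakers}
\institute{}

\abstract{
A scroll ring with negative filament tension can be held at a no-flux boundary, where it acts as a stationary or breathing autonomous pacemaker. We show that the same balance of intrinsic motion and boundary-induced drift supports a third pacemaker: an inclined ring that travels along the boundary at constant speed, although no direction along the boundary is preferred. We use the kinematical description of the filament, without axial symmetry and for a general, possibly nonlocal, law of free motion. Let $F(R)$ be the expansion velocity of a free ring of radius $R$. A stationary pacemaker becomes unstable to inclination before it can breathe if $F/R$ decreases with $R$, and the order is reversed if $F/R$ increases. We derive closed criteria for the nonlinear stability of all three pacemakers in three dimensions, and prove that each is stable in an open set of parameters with negative tension. If the free ring is driven by tension alone and the boundary drift decays exponentially, breathing of any amplitude is unstable. These are theorems about the kinematical model. The travelling pacemaker remains to be tested in the chemical experiment.
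}

\begin{document}

\maketitle

\section{Introduction}

Concentric waves spreading from a small region are among the oldest known patterns of reaction-diffusion (RD) systems \cite{Zaikin}. Their source is often a local heterogeneity \cite{Kuramoto}. A source that the uniform medium sustains by itself is called an autonomous pacemaker (APM). Stable APMs are known, for example, near the onset of birhythmicity, where they can be made to drift by a parameter gradient \cite{Stich}.

In three-dimensional (3d) media a scroll ring (SR) can play this role. Its waves rotate around a closed filament, which moves according to its curvature \cite{Keener,BHZ}. For negative filament tension a free SR expands and breaks up into turbulence \cite{Alonso}. Nandapurkar and Winfree found numerically that a no-flux boundary can prevent this \cite{Nandapurkar}. Azhand, Totz and Engel observed the resulting stationary APM in the photosensitive Belousov-Zhabotinsky reaction \cite{ATE}. In simulations they also found a breathing APM, whose radius and height oscillate. They attributed the stabilization to a superposition of the intrinsic motion of the ring and the drift induced by the boundary.

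Totz, Engel and Steinbock formulated this superposition as two equations for the radius and height of a horizontal circle \cite{TES}. Such equations cannot describe deformed or inclined rings, although negative tension amplifies just these perturbations. For a confined ring the evidence is numerical: at one parameter set, slightly inclined SRs were seen to realign with the boundary \cite{Azhand14,Azhand16}. For a free ring, the azimuthal modes have recently been analyzed by Steinbock \cite{Steinbock}, who also found that a local law with constant rigidity can be quantitatively inadequate.

Here we solve the 3d stability problem of the confined SR without committing to a particular law of free motion. We find that breathing competes with a second instability, which leads to a travelling APM. Spontaneous motion is familiar from spots in RD systems \cite{Krischer}, but to our knowledge it has not been described for a boundary-stabilized SR. Which of the two instabilities comes first is decided by the free ring alone.

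Section 2 sets up the model and its linearization. Stationary and breathing APMs are treated in section 3, and the travelling APM in section 4. Section 5 summarizes the results and their limits.

\section{Kinematical Model}

The filament is a closed curve $\mathbf X(s,t)$ above the boundary $z=0$. Its unit tangent $\mathbf T$ is oriented by the sense of wave rotation, and $\mathbf K=\partial_s\mathbf T$ is its curvature vector. Normal vectors are multiplied by complex numbers through $i\mathbf v=\mathbf v\times\mathbf T$. As in \cite{TES} we neglect twist and add the boundary-induced drift to the free velocity $\mathbf V_0$:
\begin{equation}
(\partial_t\mathbf X)^\perp=\mathbf V_0[\mathbf X]+W(z)\,\mathbf T\times\mathbf e_z .
\label{eq:model}
\end{equation}
For a horizontal ring with $\mathbf T=\mathbf e_\theta$ we have $\mathbf T\times\mathbf e_z=\mathbf e_r$ and $i\mathbf e_r=\mathbf e_z$. Thus in $W=f+ig$ the functions $f$ and $g$ are the drift velocities of a planar spiral wave parallel and normal to the boundary. Any smooth $W$ is allowed, so a second boundary is included.

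We make two assumptions on $\mathbf V_0$. First, it is covariant under translations, rotations and reflections, with $\mathbf T$ an axial vector. Second, near circles it equals a rigidity term $-E\nabla_s^2\mathbf K$ with $\mathrm{Re}\,E>0$, plus a smooth remainder containing at most three derivatives of $\mathbf X$. Here $\nabla_s$ is the normal part of $\partial_s$. The remainder may be nonlocal, so it can describe the interaction between opposite sides of the ring.

A free circle has $\mathbf V_0=P(R)\mathbf e_r$ with $P=F+iG$. Horizontal circles therefore obey
\begin{equation}
\dot R+i\dot z=P(R)+W(z),
\label{eq:ode}
\end{equation}
which contains the model of \cite{TES}. For large rings $P\simeq\gamma/R$ with $\gamma=-\alpha+i\beta$, where $\alpha$ is the filament tension.

For explicit examples we use
\begin{align}
\mathbf V_0&=P(1/|\mathbf K|)\,\mathbf n-E\nabla_s^2\mathbf K,\qquad \mathbf n=-\mathbf K/|\mathbf K|,
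\label{eq:local}\\
P&=\gamma/R-B/R^3,\qquad W=Ce^{-\mu z},
\label{eq:example}
\end{align}
with complex $B$, $C$ and $\mu=\kappa+ik$, $\kappa>0$. This $\mathbf V_0$ is the filament law of Dierckx et al. \cite{Dierckx}, with its terms regrouped. The form of $W$ represents the exponentially decaying, oscillatory interaction of a spiral with a boundary \cite{Aranson,TES}. Given $R$ and $z$, the choice $C=-P(R)e^{\mu z}$ makes that ring stationary, and then
\begin{equation}
W=-P,\quad W'=\mu P,\quad W''=-\mu^2P,\quad W'''=\mu^3P .
\label{eq:jets}
\end{equation}
We can therefore use the stationary radius as the control parameter.

Now let the radius be $R+\rho(\theta)$ and the height $z+\zeta(\theta)$, and put $w=\rho+i\zeta$. By rotation and mirror symmetry, each harmonic $\cos m\theta$ or $\sin m\theta$ evolves separately in linear approximation:
\begin{equation}
\dot w=M_mw=L_mw+W'\zeta .
\label{eq:lin}
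\end{equation}
The real $2\times2$ matrix $L_m$ comes from the free motion. Clearly $L_0w=P'\rho$. The matrix $L_1$ is fixed by symmetry, as noted for the free ring in \cite{Steinbock}. Indeed, $\rho\cos\theta$ is a rigid shift and has no effect. The perturbation $\zeta\cos\theta$ is a rigid inclination, which turns the free velocity in the normal plane by the angle $(\zeta/R)\cos\theta$. Hence $L_1w=iP\zeta/R$. Along every solution of (\ref{eq:ode}), the inclination mode thus obeys
\begin{equation}
\dot\zeta=\Lambda\zeta,\qquad \Lambda=F(R)/R+g'(z).
\label{eq:tilt}
\end{equation}

For the law (\ref{eq:local}) all $L_m$ are explicit. With the unit normal $\mathbf n_1=\mathbf e_r-(\rho_\theta/R)\mathbf e_\theta$, we have to first order
\[
\mathbf K=\Big(-\frac1R+\frac{\rho+w_{\theta\theta}}{R^2}\Big)\mathbf n_1,\qquad
\nabla_s\mathbf n_1=-\frac{i\zeta_\theta}{R^2}\,\mathbf n_1 .
\]
It follows that $1/|\mathbf K|=R+\rho+\rho_{\theta\theta}$, that $\mathbf n=(1-i\zeta_{\theta\theta}/R)\mathbf n_1$, and that $\nabla_s^2\mathbf K=R^{-4}(w_{\theta\theta}+w_{\theta\theta\theta\theta})\mathbf n_1$. In agreement with \cite{Steinbock},
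\begin{equation}
L_mw=(1-m^2)P'\rho+\frac{im^2P}{R}\zeta-\frac{Em^2(m^2-1)}{R^4}w .
\label{eq:Lm}
\end{equation}
We call a matrix stable if its trace is negative and its determinant positive. Since $\mathrm{Re}\,E>0$, only finitely many $M_m$ can fail to be stable.

To pass to nonlinear stability, we remove horizontal translations. We describe the curve relative to a moving vertical axis, chosen so that $\rho$ has no first harmonic. The shape $w$ then obeys an autonomous parabolic equation, whose right-hand side is a smooth map from the Sobolev space $H^5$ to $H^1$. The velocity of the axis is a smooth function of $w$ that vanishes for horizontal circles. At a stationary ring the linearization is sectorial with compact resolvent. Its spectrum consists of $\Lambda$ and the eigenvalues of $M_m$, $m\ne1$.

We use two standard facts about such equations \cite{Lunardi,HI}. An equilibrium is exponentially stable if the spectrum lies in the open left half-plane, and unstable if it meets the right one. If finitely many eigenvalues lie on the imaginary axis and the others to its left, then for nearby parameters there is a center manifold. It inherits the symmetries, attracts nearby solutions exponentially, and determines their stability. Below, a \emph{stable} APM attracts all filaments close to it in $H^5$, up to a horizontal shift, a rotation about the vertical and a shift in time.

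\section{Stationary and Breathing Pacemakers}

A stationary APM is a solution of $P(R)+W(z)=0$. Let $\tau=\mathrm{tr}\,M_0=F'+g'$. The first fact above gives its stability at once.

\medskip\noindent\textbf{Result 1.} \emph{A stationary APM is stable if $\Lambda<0$ and all $M_m$ with $m\neq1$ are stable. It is unstable if $\Lambda$ or one of the traces is positive, or if one of the determinants is negative.}\medskip

Breathing sets in at $\tau=0$ and inclination at $\Lambda=0$. The boundary drops out of the difference of these two rates:
\begin{equation}
\Lambda-\tau=\Delta,\qquad \Delta=\frac FR-F'=-R\,\frac{d}{dR}\frac FR .
\label{eq:select}
\end{equation}
This is the selection rule. If $\Delta>0$, then $\Lambda$ becomes positive while $\tau$ is still negative. If $\Delta<0$, the order is reversed.

Consider a Hopf point, where $\det M_0>0$ and $\tau$ crosses zero with nonzero speed. There $f'G'<0$. Put $\sigma=-G'/f'$ and define the real numbers $\xi$, $\eta$ and $\ell$ by
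\begin{align}
P'\xi+W'\eta&=-(P''+\sigma W''),\nonumber\\
\ell&=F''\xi+g''\eta+F'''+\sigma g''' .
\label{eq:ell}
\end{align}

\medskip\noindent\textbf{Result 2.} \emph{If $\Delta>0$, the breathing rings born at the Hopf point are unstable, whatever the boundary drift. If $\Delta<0$ and the $M_m$ with $m\ge2$ are stable, they are stable for $\ell<0$ and unstable for $\ell>0$.}\medskip

To prove this, note that by (\ref{eq:tilt}) the Floquet exponent of the inclination mode is the time average $\langle\Lambda\rangle$. It tends to $\Delta$ as the amplitude tends to zero, which gives the first statement. In the second case, the Hopf pair is the only critical spectrum. The invariant surface of horizontal circles is then a center manifold, and it remains to study (\ref{eq:ode}).

At the Hopf point, write the radial normal form as $\dot r=lr^3+\dots$. The divergence of the vector field, averaged over one turn, is $4lr^2+O(r^3)$. This holds in any coordinates, because a change of coordinates adds a total time derivative to the divergence. Let $x$ and $y$ be the deviations of $R$ and $z$. For the linear oscillation, $\langle d(xy)/dt\rangle=0$ gives $\langle y^2\rangle=\sigma\langle x^2\rangle$. Averaging (\ref{eq:ode}) to second order gives $\langle x+iy\rangle=(\xi+i\eta)\langle x^2\rangle/2$. The mean divergence is therefore
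\[
\langle F'+g'\rangle=\ell\,\langle x^2\rangle/2+O(r^3).
\]
So $l$ has the sign of $\ell$, which completes the proof.

Stable breathing does occur with negative tension. In (\ref{eq:local}) and (\ref{eq:example}) take $\gamma=3+i$, $B=2$, $\mu=6-9i$ and real $E\ge1$. At $R=1$,
\begin{gather*}
P=1+i,\quad P'=3-i,\quad P''=-18+2i,\\
W'=15-3i,\quad W''=-63+153i,\\
F'''=102,\quad g'''=-1485 .
\end{gather*}
Thus $\tau=0$, $\det M_0=6$ and $\Delta=-2$. Along the stationary rings $\tau=F'-9F+6G$, so $d\tau/dR=-51$. Further, $\sigma=1/15$, $\xi=97/5$ and $\eta=-12/5$, which gives $\ell=-3567/5$. For $m\ge2$, with $q=m^2(m^2-1)$, the trace of $M_m$ is $-2m^2-2Eq<0$, and
\[
\frac{\det M_m}{m^2-1}=(3+Em^2)(Eq+3-m^2)+m^2-15\ge66 .
\]
The stationary APM is therefore stable for $R$ slightly above 1, and the breathing APM for $R$ slightly below 1. All inequalities are strict, so this persists under small changes of the parameters. Since $F>0$, the same ring would expand without the boundary.

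The term $B$ is essential here. For tension alone, $\Delta=2|\alpha|/R^2$ is positive. With the exponential boundary drift, this obstruction extends to all amplitudes.

\medskip\noindent\textbf{Result 3.} \emph{Let $P=\gamma/R$ with $\alpha<0$, and $W=Ce^{-\mu z}$. Every nonconstant periodic solution of (\ref{eq:ode}) is unstable to inclination, whatever the rigidity. If $R_{\max}$ is its largest radius, then $\langle\Lambda\rangle>2|\alpha|/R_{\max}^2$.}\medskip

For the proof put $h=\mathrm{Im}(\mu\gamma)$. From $W'=-\mu W$ and (\ref{eq:ode}) we obtain
\begin{equation}
g'=h/R-(k\dot R+\kappa\dot z).
\label{eq:gprime}
\end{equation}
Following Dulac's method, multiply the vector field (\ref{eq:ode}) by $e^{kR+\kappa z}$. By (\ref{eq:gprime}), the divergence of the product is
\[
e^{kR+\kappa z}\big(h/R-|\alpha|/R^2\big).
\]
Its integral over the region enclosed by the orbit vanishes, so the bracket changes sign in that region. Hence $h>|\alpha|/R_{\max}$. Averaging (\ref{eq:gprime}) over a period now gives
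\[
\langle\Lambda\rangle=|\alpha|\langle R^{-2}\rangle+h\langle R^{-1}\rangle>2|\alpha|/R_{\max}^2,
\]
as claimed. Such an orbit may well be stable within the axisymmetric equations (\ref{eq:ode}), which cannot detect this instability.

For the cubic $P$ in (\ref{eq:example}), the selection rule has a simple form. Eliminating $B$ and using $F=-f$ gives
\begin{equation}
\Delta=\frac4R\Big(-f-\frac{|\alpha|}{2R}\Big).
\label{eq:half}
\end{equation}
Breathing thus comes first exactly when the inward boundary drift is less than half the tension-driven velocity $|\alpha|/R$.

The Oregonator simulations of \cite{Azhand14}, for parameters related to those of \cite{ATE}, give $\alpha\approx-0.028$, $R\approx0.25$ and $|f|\le0.029$. We read these in units of the spiral wavelength and period. Then $|\alpha|/2R\approx0.056$, and the ring lies on the breathing side, in accordance with \cite{ATE}. This is only a consistency check, since the cubic law is rough at such small radii.

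\section{Travelling Pacemaker}

We now turn to $\Delta>0$. Suppose that $\Lambda$ crosses zero with nonzero speed while all $M_m$ with $m\ne1$ are stable. At the threshold $f=Rg'$. Put
\begin{equation}
c_1=Rf'+g,\qquad S=R^2W''/4-iRW'/2,
\label{eq:c1}
\end{equation}
and define $w_j=\rho_j+i\zeta_j$ for $j=0,2$ by
\begin{equation}
M_0w_0=W/2-S-ic_1,\qquad M_2w_2=-S .
\label{eq:second}
\end{equation}
Finally, let
\begin{align}
N={}&g'\Big(\rho_0+\frac32\rho_2-\frac R2\Big)+Rg''\Big(\zeta_0+\frac{\zeta_2}2\Big)\nonumber\\
&-f'\Big(\zeta_0-\frac{\zeta_2}2\Big)+\frac{R^3g'''-3R^2f''}{8}.
\label{eq:N}
\end{align}

\medskip\noindent\textbf{Result 4.} \emph{If $N\ne0$, rings of constant shape bifurcate whose inclination angle satisfies $\psi^2\simeq-R\Lambda/N$. They travel along the boundary, in the direction of their raised side, with the constant signed velocity}
\begin{equation}
c=(Rf'+g)\,\psi+O(\psi^3).
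\label{eq:speed}
\end{equation}
\emph{They are stable for $N<0$ and unstable for $N>0$.}\medskip

The critical modes are $\cos\theta$ and $\sin\theta$, so the center manifold is two-dimensional. By rotation and mirror symmetry, the direction of inclination is constant on it, and the magnitude obeys an odd scalar equation $\dot\psi=\Lambda\psi+\nu\psi^3+\dots$. We have to compute $\nu$ and $c$ at $\Lambda=0$, and may assume the curve to be even in $\theta$.

We use a frame attached to the ring. Let $\mathbf e_x$ be the horizontal direction of the raised side, let $\epsilon=\sin\psi$, and put
\[
\mathbf e_1=\cos\psi\,\mathbf e_x+\epsilon\,\mathbf e_z,\qquad
\mathbf e_3=-\epsilon\,\mathbf e_x+\cos\psi\,\mathbf e_z .
\]
The origin stays at the stationary height $z$ and moves with velocity $c\,\mathbf e_x$. In cylindrical coordinates about $\mathbf e_3$, with $\theta$ measured from $\mathbf e_1$, the filament is $(R+\rho)\mathbf e_r+\zeta\mathbf e_3$. We fix the frame by requiring that $w=\rho+i\zeta$ have no first harmonic. This is possible and unique by the implicit function theorem, because shift and inclination generate exactly these harmonics. On the center manifold $w=O(\epsilon^2)$ and $\dot\psi=O(\epsilon^3)$, so $\dot w=O(\epsilon^4)$.

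The normal part of a vector $\mathbf v$ is represented by the complex number
\[
[\mathbf v]=\mathbf v\cdot\mathbf e_r+i\,\mathbf v\cdot\mathbf e_3-\frac{w_\theta}{R+\rho}\,\mathbf v\cdot\mathbf e_\theta ,
\]
which vanishes for $\mathbf v=\mathbf T$. Put $\chi=\cos\theta+(w_\theta/R)\sin\theta$. Up to errors $O(\epsilon^4)$ we have $[\mathbf e_1]=\chi$, $[\mathbf e_3]=i$ and
\[
[\mathbf T\times\mathbf e_z]=-i[\mathbf e_z]=\cos\psi-i\epsilon\chi .
\]
The free velocity does not depend on the inclination of the frame. It equals $P+Lw+O(\epsilon^4)$, where $L$ acts as $L_m$ on the $m$th harmonic. Equation (\ref{eq:model}) becomes
\begin{align}
&c\,(\chi\cos\psi-i\epsilon)+iR\dot\psi\cos\theta\nonumber\\
&\quad=P+Lw+W(Z)(\cos\psi-i\epsilon\chi)+O(\epsilon^4),
\label{eq:frame}
\end{align}
where $Z=z+\epsilon(R+\rho)\cos\theta+\zeta$ is the local height to this accuracy.

At first order, (\ref{eq:frame}) reads $c=\epsilon(RW'-iW)$. The imaginary part is the threshold condition, and the real part is $c=c_1\epsilon$. By symmetry $c$ is odd in $\epsilon$, which proves (\ref{eq:speed}). At second order,
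\[
-ic_1=\epsilon^{-2}(Lw+W'\zeta)-W/2+2S\cos^2\theta .
\]
Hence $w=\epsilon^2(w_0+w_2\cos2\theta)+O(\epsilon^3)$, with $w_0$ and $w_2$ given by (\ref{eq:second}).

At third order we need only the coefficient of $\cos\theta$, to which $Lw$ does not contribute. This coefficient is $1/2$ in $\cos\theta\cos2\theta$, $3/4$ in $\cos^3\theta$, and $-\epsilon^2w_2$ in $w_\theta\sin\theta$. On the left of (\ref{eq:frame}), its imaginary part is $R\dot\psi-\epsilon^3c_1\zeta_2/R$. On the right, the coefficient is $\epsilon^3$ times
\begin{align*}
&W'\Big(\rho_0+\frac{\rho_2}2-\frac R2\Big)+(RW''-iW')\Big(\zeta_0+\frac{\zeta_2}2\Big)\\
&\quad+\frac{R^3W'''-3iR^2W''}8+\frac{iWw_2}R .
\end{align*}
Taking imaginary parts, and using $f=Rg'$ and $c_1-g=Rf'$, we find $R\dot\psi=N\epsilon^3$. Thus $\nu=N/R$. The shape equation has a circle of equilibria, one for each horizontal direction. It attracts for $N<0$ and repels for $N>0$, which proves Result 4.

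For the exponential boundary drift, the ring really moves. By (\ref{eq:jets}), $c_1=(R\mu+i)P$ at threshold. Dividing by $P$ and taking real parts gives
\begin{equation}
c_1=\kappa R\,|P|^2/F .
\end{equation}
If the free ring expands, $c_1$ is positive and the raised side leads.

We can evaluate $N$ completely in the case left open by Result 3, namely $B=0$ in (\ref{eq:example}), with $E$ real and large. Choose units with $\alpha=-1$ and threshold radius $R=1$, and write $\gamma=1+ib$. The threshold condition $\mathrm{Im}(\mu\gamma)=-1$ means $\mu=\kappa(1-ib)-i$. Along the stationary rings $\Lambda=(1-R)/R^2$. Since $R\propto1/|C|$, the instability is triggered by strengthening the boundary drift. With $p=\kappa b$ and $Q=\kappa^2(1+b^2)$, we have at threshold
\begin{gather*}
c_1=\kappa(1+b^2),\qquad W'=c_1+b-i,\\
W''=1-Q+i(2c_1+b+bQ),\\
g'''=1-3Q-2pQ,\\
\tau=-2,\qquad \det M_0=(1+b^2)(1+p).
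\end{gather*}
So $M_0$ is stable for $p>-1$, and (\ref{eq:second}) gives
\[
\zeta_0=\frac{\kappa(2+p)}{2(1+p)},\qquad \rho_0=(c_1+b)\zeta_0+\frac{1-Q}4 .
\]
For large $E$ all $M_m$ with $m\ge2$ are stable, and $w_2\to0$. Then (\ref{eq:N}) tends to $b(Q-1)\zeta_0+Q(1-p)/4$, that is,
\begin{equation}
N\to\frac{Q(1+4p+p^2)-2p(2+p)}{4(1+p)} .
\label{eq:stiff}
\end{equation}
For $p>-1$ and sufficiently stiff filaments, the travelling APM is therefore stable at onset if the numerator is negative, and unstable if it is positive.

Large rigidity is not necessary. Take $b=1$ and $\kappa=1/2$, for which the limit (\ref{eq:stiff}) is $-7/48$. For $m\ge2$, both diagonal entries of $M_m$ equal $(m^2-1)(1-Em^2)$, and the off-diagonal entries are $2-m^2$ and $m^2-1$. All these matrices are stable as soon as $d=12E-3$ is positive. From $S=-(3+i)/8$ we obtain
\[
w_2=\frac{2-3d-i(9+d)}{8(d^2+6)} .
\]
Hence
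\[
N=-\frac7{48}-\frac32\rho_2+\frac{11}4\zeta_2=-\frac{14d^2-21d+417}{96(d^2+6)}<0 .
\]
For every $E>1/4$, the stationary APM thus passes its stability to a travelling APM with $c\simeq\psi\simeq\sqrt{(1-R)/|N|}$. Again the inequalities are strict, so the conclusion holds in an open set of parameters.

\section{Summary}

We have determined when a boundary-stabilized SR is stable in three dimensions, and how it begins to breathe or to tilt. The stationary and breathing APMs of \cite{ATE} are both nonlinearly stable in open parameter sets with negative tension. They are joined by a stable travelling APM, which selects its direction spontaneously. The slope of $F/R$ decides between breathing and inclination. The other possible instabilities, a fold or a buckling with $m\ge2$, are located by Result 1, and we have not followed them further.

The results are proved for the kinematical equation (\ref{eq:model}), not for the underlying RD equations. Their application to a chemical medium rests on the superposition of free and boundary-induced motion and on the neglect of twist. We have also taken $W$ to be independent of the slope of the filament. By mirror symmetry such a dependence would be even, so it would change $N$ but neither the thresholds nor the relation (\ref{eq:speed}).

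The predictions can be tested without knowing the rigidity. The inclination rate of a stationary ring, $\Lambda=g'-f/R$, and the ratio of speed to inclination, $Rf'+g$, involve only the radius and height of the ring and the measurable drift of a planar spiral. By (\ref{eq:half}), the travelling APM should be sought where the boundary cancels more than half of the tension-driven expansion. Seen from above, it would appear as a target pattern whose center moves steadily through a uniformly illuminated layer.

\end{document}
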